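\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Arc}{Arc}

\title{Brou\'e's conjecture for general linear supergroups and sheaves on matrix spaces}
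\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the analogue of Brou\'e's abelian defect group conjecture for all blocks of $GL(m|n)$. The derived category of a block is equivalent to an explicit full subcategory of the derived category of its Brauer correspondent, and it is equivalent to the whole of that category only in atypicality at most one.
\end{abstract}

\tableofcontents

\section{Introduction}

In the paper \cite{SV}, Serganova and Vaintrob deduce from their localization formula that the defect subgroup $D\simeq SL(1|1)^d$ of a Kac--Moody supergroup $G$ is splitting (for $GL(m|n)$ this goes back to \cite{SS}). In other words, restriction to $D$ is injective on all Ext groups, as is restriction from a finite group to a Sylow $p$-subgroup in characteristic $p$. One of their motivations is to carry the local representation theory of finite groups over to supergroups. Sylow theorems have since been proved in \cite{SSV}, and a first form of the Green correspondence in \cite{ESS}.

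Injectivity on Ext groups does not tell us how to recover the representations of $G$ from a local subgroup. For finite groups, the central prediction of this kind is Brou\'e's conjecture \cite{Bro}: a block with abelian defect group $D$ should be derived equivalent to its Brauer correspondent, which is a block of $N_G(D)$. This conjecture is one of the guiding examples named in the introduction to \cite{SSV}. The closest result we know for supergroups is the stable equivalence proved in \cite{ESS} in defect one.

Here we answer the corresponding question for every block of $GL(m|n)$. The derived category of a block embeds in that of its Brauer correspondent. The image is cut out by a vanishing condition on the squares of Kac modules for $GL(1|1)$, which resembles the Pauli exclusion principle. Thus the derived category of the block is described entirely in local terms. We also show that the literal analogue of Brou\'e's conjecture is false for every block of atypicality at least two.

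\subsection{Notation and conventions}

The base field is $\cc$. Modules are finite-dimensional, morphisms are even, and $\Pi$ is the change of parity. If $G\subset GL(m|n)$ contains $\operatorname{diag}(1_m,-1_n)$, we write $\Rep G$ for the category of modules on which this element acts as the parity operator. The category of all modules is $\Rep G\oplus\Pi\Rep G$, so nothing is lost. Functors between triangulated categories are $\cc$-linear and triangulated. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of projectives.

Write $B_k$ for the principal block of $\Rep GL(k|k)$. Put
$$N_k:=GL(1|1)^k\rtimes S_k,$$
and let $b_k$ be its principal block. It consists of the objects of $\Rep N_k$ on which the center of each factor $GL(1|1)$ acts trivially. The simple objects of $b_1=B_1$ are the modules $(\Pi\Ber)^{\otimes a}$, $a\in\zz$. We denote their projective covers by $P_a$.

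Let $B$ be a block of $\Rep GL(m|n)$ of atypicality $k$. We take its \emph{defect group} to be $D=SL(1|1)^k$. When $k=\min(m,n)$ this is the defect subgroup of \cite{SS,SV}. Its normalizer is
$$N_k\times GL(m-k|n-k).$$
We define the \emph{Brauer correspondent} of $B$ to be the product of $b_k$ with the typical block of $GL(m-k|n-k)$ that has the same core as $B$. A typical block is semisimple with one simple object, so we identify the Brauer correspondent with $b_k$. The group $D$ acts on $b_k$ through its abelian quotient $\cc^{0|2k}$. The case $k=0$ is trivial, and from now on $k\ge1$.

\subsection{The local description of a block}

By an \emph{even Kac module} we mean an indecomposable $GL(1|1)$-module of dimension $(1|1)$ which has trivial central character and is generated by an even vector. These are the modules $K_a^{\pm}$, $a\in\zz$, with head $\Ber^a$ and socle $\Pi\Ber^{a\pm1}$. If $K$ is one of them, the flip of the two factors makes $K\boxtimes K$ an object of $b_2$.

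\begin{defi}\label{def:excl}
An object $E\in D^b(b_k)$ satisfies the \emph{exclusion condition} if
$$\Hom\Big(E,\ \Ind_{N_2\times GL(1|1)^{k-2}}^{N_k}(K\boxtimes K\boxtimes Y_3\boxtimes\dots\boxtimes Y_k)[i]\Big)=0$$
for all even Kac modules $K$, all $Y_j\in b_1$ and all $i\in\zz$. For $k=1$ the condition is empty.
\end{defi}

For example, when $k=2$ the module induced from $P_a\boxtimes P_{a'}$ satisfies the condition exactly when $|a-a'|\ge2$.

\begin{thm}[Local description]\label{thm:main}
Let $B$ be a block of $\Rep GL(m|n)$ of atypicality $k$. There is a fully faithful functor
$$R:D^b(B)\to D^b(b_k)$$
whose essential image consists of the objects satisfying the exclusion condition. It has a right adjoint and takes perfect complexes to perfect complexes. For $B=B_k$ it takes the trivial module to the trivial module.
\end{thm}

In particular, all Ext groups in $B$ can be computed in $b_k$, together with their products. The right adjoint exhibits $D^b(B)$ as a Verdier quotient of $D^b(b_k)$. The next result shows that no other choice of functor can remove the exclusion condition.

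\begin{thm}\label{thm:no}
The categories $D^b(B)$ and $D^b(b_k)$ are equivalent if and only if $k=1$. For $k\ge2$, even the Grothendieck groups of projective modules in $B$ and $b_k$, with their Cartan forms, are not isometric.
\end{thm}

\subsection{Comparison with earlier work}

Chuang and Rouquier \cite{CR}, building on \cite{CK}, proved Brou\'e's conjecture for symmetric groups. A block of weight $k<p$ is derived equivalent to the wreath product with $S_k$ of a zigzag algebra with $p-1$ vertices. The block $b_k$ is described by the same wreath product with infinitely many vertices. On the global side, Brundan and Stroppel \cite{BS4} describe $B$ by an infinite Khovanov arc algebra, and we rely on their theorem.

The finite arc algebras of Khovanov are Morita equivalent to cyclotomic quiver Hecke algebras \cite{BS3}. An embedding of their perfect complexes into complexes over a zigzag wreath product is therefore suggested by \cite{CR,Ev} and by the categorical vertex operators of Cautis and Licata \cite{CL}. We do not use this circle of ideas. Our construction covers all bounded complexes over the infinite algebra, including the simple modules, and it determines the image.

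It is shown in \cite{ESS} that the nontrivial irreducible representations of $S_k$ do not come from $GL(k|k)$ after semisimplification. This was a first sign that the local side is too large.

We treat only $GL(m|n)$ and leave the orthosymplectic case open. Also, $R$ is not the restriction functor. It is constructed geometrically, and its relation to characters is given in Theorem~\ref{thm:char} below.

\subsection{Idea of proof}

We realize both derived categories as categories of constructible sheaves on the same space, the space $V^k$ of $k$-tuples of vectors in a large vector space $V$ with a complete flag. Let $U$ be the unipotent group of the flag and let $M\subset GL_k$ be the group of monomial matrices. In the limit, the block $B$ corresponds to sheaves equivariant for $GL_k\times U$, and the block $b_k$ to sheaves equivariant for $M\ltimes U^k$.

The functor $R$ first restricts the equivariance from $GL_k$ to $M$ and then averages over $U^k$. The first step is fully faithful for a classical reason: $GL_k/M$ has the rational cohomology of a point. The same idea underlies the comparison of a Grassmannian with a product of projective spaces in \cite{Ma}.

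The main point is that the second step loses nothing on the sheaves obtained from the first. Averaging creates extra terms on the strata where two of the vectors have the same position relative to the flag. The right adjoint of $R$ kills these terms, ultimately because the symmetric square of an odd line is zero. The terms in question correspond to the squares of Kac modules in Definition~\ref{def:excl}.

\subsection{Supercharacters and superdimensions}

Let $x_1,\dots,x_k,y_1,\dots,y_k$ be the coordinates on the diagonal torus of $GL(k|k)$, which is also a maximal torus of $N_k$. The supercharacter of an object of $D^b(b_k)$ is a Laurent polynomial in the variables $z_i=x_i/y_i$.

The Duflo--Serganova functor of an odd root vector in the last factor $GL(1|1)$ induces maps of Grothendieck groups
$$ds:K_0(B_k)\to K_0(B_{k-1}),\qquad ds:K_0(b_k)\to K_0(b_{k-1}),$$
with the convention $[\Pi E]=-[E]$. On supercharacters, $ds$ is the substitution $x_k=y_k$; see \cite{HR}.

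\begin{thm}\label{thm:char}
Let $F\in D^b(B_k)$ and $f=\sch RF$. Then
\begin{equation}\label{eq:char}
\det\Big(\frac1{1-y_j/x_i}\Big)\cdot\sch F=\sum_{w\in S_k}\sgn(w)\,\frac{f(x_1/y_{w(1)},\dots,x_k/y_{w(k)})}{\prod_i(1-y_{w(i)}/x_i)}.
\end{equation}
Moreover $\sdim RF=\sdim F$, and on Grothendieck groups $R\circ ds=ds\circ R$.
\end{thm}

Formula (\ref{eq:char}) recovers a global character from a local one, and has the shape of a fixed point formula on a flag supervariety. Compatibility with $ds$ is the analogue of the compatibility with generalized decomposition maps in Brou\'e's definition of an isotypy.

\subsection{Structure of the paper}

In Section~\ref{sec:mat} we define the two categories of sheaves and the functor $R$, and state a geometric form of Theorem~\ref{thm:main}. We prove it in Section~\ref{sec:calc}, starting from the case $k=2$. These two sections do not involve supergroups. In Section~\ref{sec:red} we identify the categories of sheaves with $D^b(B)$ and $D^b(b_k)$ and deduce Theorem~\ref{thm:main}. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:no} and~\ref{thm:char}.

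\section{Matrix spaces}\label{sec:mat}

\subsection{Equivariant sheaves}

For a linear algebraic group $\Gamma$ acting on a variety $X$, let $D_\Gamma(X)$ be the bounded constructible equivariant derived category with complex coefficients \cite{BL}, with its standard dg enhancement. For a closed subgroup $\Gamma'\subset\Gamma$, restriction has a right adjoint $\Ind_{\Gamma'}^\Gamma$, the direct image along $\Gamma\times_{\Gamma'}X\to X$. We use the following standard facts.

\begin{itemize}
\item[(E1)] Induction is transitive. It commutes with direct images, with smooth pullbacks and with the external product by a fixed complex. If $\Gamma/\Gamma'$ is complete, it also commutes with extension by zero.
\item[(E2)] If $\Gamma/\Gamma'$ has the complex cohomology of a point, then $\Ind\circ\Res\simeq\mathrm{id}$, so $\Res$ is fully faithful. This applies to the monomial subgroup of $GL_t$, because the cohomology of the quotient of $GL_t$ by its diagonal torus is the regular representation of $S_t$.
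\item[(E3)] If $\Gamma=\Gamma'\ltimes U$ with $U$ unipotent, then $D_\Gamma(X)$ is a full subcategory of $D_{\Gamma'}(X)$ by (E2). The inclusion has a left adjoint $\Av$.
\item[(E4)] If there are finitely many orbits, every object is a successive extension of its restrictions to the orbits, extended by zero. The cohomology sheaves on an orbit correspond to representations of the component group of the stabilizer.
\end{itemize}

\subsection{Two stratifications}

Put $H=GL_k$, let $T\subset H$ be the diagonal torus, and let $M=T\rtimes S_k$. We write $M_t$ and $T_t$ for the corresponding subgroups of $GL_t$.

For $r\ge1$ let $\Lambda_r=\{1-r,\dots,r\}$, and let $V=V(r)$ have basis $e_a$, $a\in\Lambda_r$. Write $V_a$ for the span of the $e_c$ with $c\le a$, and $U$ for the unipotent group of this flag. We work on
$$X=X(r):=V^k=\Hom(\cc^k,V).$$
The \emph{leading index} of a vector in $C_a:=V_a\setminus V_{a-1}$ is $a$. The zero vector is given the leading index $\circ$, and $C_\circ:=\{0\}$. We also put $A_a=e_a+V_{a-1}$, $e_\circ=0$ and $A_\circ=\{0\}$.

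The orbits of $H\times U$ on $X$ are indexed by the subsets $J\subset\Lambda_r$ with $|J|\le k$. The orbit $O_J$ consists of the maps $v$ for which $J$ is the set of leading indices of nonzero vectors in the image of $v$. The stabilizer of $v$ is an extension of a unipotent group by $\{g\in H: vg=v\}$, so it is connected. Hence
$$\cD_H^r:=D_{H\times U}(X)\subset D_H(X)$$
is generated, as a triangulated category, by the objects $\delta_J$, where $\delta_J$ is the constant sheaf on $O_J$ extended by zero.

For a sequence $\sigma\in(\Lambda_r\cup\{\circ\})^k$, put $C_\sigma=\prod C_{\sigma_i}$ and $A_\sigma=\prod A_{\sigma_i}$. Then $A_\sigma$ is the $U^k$-orbit of $e_\sigma=(e_{\sigma_1},\dots,e_{\sigma_k})$. If $\circ$ occurs $t$ times in $\sigma$ and $a$ occurs $m_a$ times, then the stabilizer in $M$ of $e_\sigma$, and also of $A_\sigma$, is
$$M_\sigma=M_t\times\prod_a S_{m_a}.$$
Its component group is the stabilizer $S_\sigma$ of $\sigma$ in $S_k$. The orbits of $M\ltimes U^k$ are the sets $M\cdot A_\sigma\simeq M\times_{M_\sigma}A_\sigma$, with $\sigma$ taken up to permutation. Put
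$$\cD_M^r:=D_{M\ltimes U^k}(X)\subset D_M(X).$$
We write $\delta_\sigma$ for the constant sheaf on $M\cdot A_\sigma$ extended by zero, and $E_\sigma\in D_{M_\sigma}(\mathrm{pt})$ for the stalk of an object $E$ at $e_\sigma$.

We say that $\sigma$ is \emph{repeated} if $m_a\ge2$ for some integer $a$. Otherwise $\sigma$ \emph{enumerates} a set $J$, the set of its integer entries, and in that case $C_\sigma\subset O_J$.

\subsection{The functors $R$ and $I$}

Define
$$R:=\Av\circ\Res^H_M:\cD_H^r\to\cD_M^r,\qquad I:=\Ind_M^H:\cD_M^r\to\cD_H^r.$$
The functor $I$ lands in $\cD_H^r$ because the diagonal subgroup $U\subset U^k$ commutes with $H$. By construction, $R$ is left adjoint to $I$.

\begin{lm}\label{lm:stalk}
For $E\in D_M(X)$ we have
$$(\Av E)_\sigma\simeq R\Gamma_c(A_\sigma,E)[2\dim A_\sigma].$$
For $F\in\cD_H^r$, the group $S_\sigma$ acts trivially on the cohomology of $(RF)_\sigma$.
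\end{lm}

\begin{proof}
Passing to right adjoints shows that $\Av$ commutes with restriction to an orbit of $M\ltimes U^k$. So we may replace $(X,M)$ by $(A_\sigma,M_\sigma)$. The $U^k$-equivariant complexes on the affine space $A_\sigma$ are those pulled back along $q:A_\sigma\to\mathrm{pt}$, and the left adjoint of $q^*$ is $q_![2\dim A_\sigma]$. This gives the formula.

Let $H'_m\subset GL_m$ be the group of matrices all of whose columns have sum $1$. It is the stabilizer of a nonzero covector, hence connected, and it contains $S_m$. It replaces $m$ vectors by affine combinations of them, so it preserves $A_a^m$. Thus $A_\sigma$ is stable under the connected group
$$GL_t\times\prod_aH'_{m_a},$$
which lies between $M_\sigma$ and $H$. Since $F$ is $H$-equivariant, the action of $M_\sigma$ on $H^*_c(A_\sigma,F)$ extends to this connected group, and so it is trivial.
\end{proof}

\subsection{Passing to the limit}

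Let $V'\subset V(r+1)$ be the span of $e_{-r},\dots,e_r$. Let $\iota:V'^k\to X(r+1)$ be the inclusion, and let $p:V'^k\to X(r)$ be the projection killing $e_{-r}$. Put $\tau=\iota_*p^*$.

\begin{lm}
The functor $\tau$ gives fully faithful functors $\cD_H^r\to\cD_H^{r+1}$ and $\cD_M^r\to\cD_M^{r+1}$, which commute with $R$ and $I$. If $|J|=k$, then $\tau\delta_J=\delta_J$.
\end{lm}

\begin{proof}
The map $p$ is a vector bundle, $\iota$ is a closed embedding, and both are equivariant. So $\tau$ is fully faithful and preserves our subcategories. It commutes with $\Res$, and with $I$ by (E1). If $|J|=k$, then $p^{-1}(O_J)=O_J$.

To see that $\tau$ commutes with $\Av$, it is enough to show that it preserves the kernel of $\Av$, since the cone of $E\to\Av E$ lies in this kernel. By Lemma~\ref{lm:stalk}, the kernel is defined by the vanishing of all $R\Gamma_c(A_\sigma,-)$. Let $\sigma'$ be a sequence for $X(r+1)$. If it contains $r+1$, then $A_{\sigma'}$ misses $V'^k$. Otherwise $p$ makes $A_{\sigma'}$ an affine space bundle over $A_\sigma$, where $\sigma$ is obtained by replacing each $-r$ by $\circ$. In both cases the vanishing is preserved.
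\end{proof}

We can therefore form the unions $\cD_H=\bigcup_r\cD_H^r$ and $\cD_M=\bigcup_r\cD_M^r$, with an adjoint pair $(R,I)$ between them.

For $k=1$ the two categories coincide, and we denote them by $\cD_{\Gm}$. For $a\in\zz$, let $\delta_a=j_!\cc$ and $\gamma_a=j_*\cc$ be the two extensions in $\cD_{\Gm}$ of the constant sheaf along $j:C_a\to V$. We give an external square the equivariant structure defined by the flip. We call the $M_2$-equivariant complexes
$$\delta_a\boxtimes\delta_a,\qquad(\gamma_a\boxtimes\gamma_a)\otimes\sgn\qquad(a\in\zz)$$
the \emph{excluded squares}.

\begin{thm}[Geometric form of Theorem~\ref{thm:main}]\label{thm:geo}
The functor $R:\cD_H\to\cD_M$ is fully faithful. An object $E$ lies in its essential image if and only if
\begin{equation}\label{eq:excl}
\Hom\big(E,\ \Ind_{M_2\times T_{k-2}}^M(Z\boxtimes Y_3\boxtimes\dots\boxtimes Y_k)[i]\big)=0
\end{equation}
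for all excluded squares $Z$, all $Y_j\in\cD_{\Gm}$ and all $i\in\zz$.
\end{thm}

\section{Calculation on matrix space}\label{sec:calc}

We prove Theorem~\ref{thm:geo} by computing $I$ on each of the sheaves $\delta_\sigma$. There is nothing to prove for $k=1$.

\subsection{The case $k=2$}

\begin{lm}[Exclusion]\label{lm:pauli}
If $Z$ is an excluded square, then $\Ind_{M_2}^{GL_2}Z=0$.
\end{lm}

\begin{proof}
Let $\delta=j_!\cc$ and $\gamma=j_*\cc$ for $j:\Gm\to\mathbb A^1$. Then $\delta_a$ and $\gamma_a$ are obtained from $\delta$ and $\gamma$ by pulling back along $V_a\to V_a/V_{a-1}$ and pushing forward to $V$. By (E1) we may work on $\mathbb A^2$, with $Z=\delta\boxtimes\delta$ or $Z=(\gamma\boxtimes\gamma)\otimes\sgn$.

The group $GL_2$ has two orbits on $\mathbb A^2$, both with connected stabilizers. So $D_{GL_2}(\mathbb A^2)$ is generated by the two objects $S\boxtimes S$, where $S$ is the constant sheaf $\cc_{\mathbb A^1}$ or the skyscraper $\cc_0$. By adjunction it suffices to show that $\Hom^*_{M_2}(S\boxtimes S,Z)=0$. By the K\"unneth formula, this space is
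$$\operatorname{Sym}^2\Hom^*_{\Gm}(S,\delta)\qquad\text{or}\qquad{\textstyle\bigwedge^2}\Hom^*_{\Gm}(S,\gamma)$$
respectively, where the squares are taken in the graded sense.

Write $H^*_{\Gm}(\mathrm{pt})=\cc[u]$ and consider the triangle $\delta\to\cc_{\mathbb A^1}\to\cc_0$. The functor $\Hom^*_{\Gm}(\cc_{\mathbb A^1},-)$ takes the second arrow to an isomorphism. The functor $\Hom^*_{\Gm}(\cc_0,-)$ takes it to multiplication by the Euler class, $u:\cc[u][-2]\to\cc[u]$. Hence
$$\Hom^*_{\Gm}(\cc_{\mathbb A^1},\delta)=0,\qquad\Hom^*_{\Gm}(\cc_0,\delta)=\cc[-1].$$
By adjunction we also have
$$\Hom^*_{\Gm}(\cc_{\mathbb A^1},\gamma)=\cc,\qquad\Hom^*_{\Gm}(\cc_0,\gamma)=0.$$
The symmetric square of $\cc[-1]$ and the exterior square of $\cc$ both vanish.
\end{proof}

\subsection{Induction of the standard sheaves}

We return to general $k$. Inducing in stages through $GL_2\times T_{k-2}$, we get from (E1) and Lemma~\ref{lm:pauli} that
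\begin{equation}\label{eq:kill}
I\big(\Ind_{M_2\times T_{k-2}}^M(Z\boxtimes Y_3\boxtimes\dots\boxtimes Y_k)\big)=0
\end{equation}
for every excluded square $Z$.

\begin{lm}\label{lm:ind}
If $\sigma$ is repeated, then $\delta_\sigma$ is a direct summand of one of the induced objects in (\ref{eq:excl}), and $I\delta_\sigma=0$. If $\sigma$ enumerates $J$, then $I\delta_\sigma\simeq\delta_J$.
\end{lm}

\begin{proof}
Let $\epsilon$ be the constant sheaf on $C_\sigma$ extended by zero, so that $\delta_\sigma=\Ind_{T\rtimes S_\sigma}^M\epsilon$.

If $\sigma$ is repeated, we may assume that $\sigma_1=\sigma_2=a$. Then $S_2\subset S_\sigma$, and $\delta_\sigma$ is a direct summand of $\Ind_{T\rtimes S_2}^M\epsilon$. As a sheaf equivariant for $T\rtimes S_2=M_2\times T_{k-2}$, the sheaf $\epsilon$ is an external product whose first factor is $\delta_a\boxtimes\delta_a$. Now apply (\ref{eq:kill}).

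Otherwise we may assume that $\sigma=(\circ,\dots,\circ,j_1,\dots,j_{k-t})$ with $j_1<\dots<j_{k-t}$. Then $I\delta_\sigma=\Ind_{M'}^H\epsilon$, where $M'=M_t\times T_{k-t}$. For $v\in O_J$, the preimages $v^{-1}(V_a)$ form a partial flag in $\cc^k$ with dimensions $t,t+1,\dots,k$. The map $v$ lies in $C_\sigma$ exactly when this is the standard partial flag. Let $Q\subset H$ be the stabilizer of the standard partial flag. Then $Q$ preserves $C_\sigma$, and
$$H\times_QC_\sigma\simeq O_J.$$
The space $Q/M'$ is homotopy equivalent to $GL_t/M_t$, so $\Ind_{M'}^Q\epsilon=\epsilon$ by (E2). Since $H/Q$ is complete, $\Ind_Q^H\epsilon=\delta_J$.
\end{proof}

\subsection{Full faithfulness}

Fix $r$, and let $\cN\subset\cD_M^r$ be the triangulated subcategory generated by the $\delta_\sigma$ with $\sigma$ repeated. By Lemma~\ref{lm:ind}, $I$ vanishes on $\cN$.

Consider $R\delta_J$. By the second part of Lemma~\ref{lm:stalk}, its cohomology sheaves are equivariantly constant on each orbit. Suppose $\sigma$ enumerates a set $J'$. Then $A_\sigma\subset O_{J'}$, so by the first part of that lemma the stalk $(R\delta_J)_\sigma$ is $\cc$ if $J'=J$ and is zero otherwise. We conclude from (E4):
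\begin{itemize}
\item[$(*)$] $R\delta_J$ is a successive extension of objects of $\cN$ and of a single copy of $\delta_\sigma$, where $\sigma$ enumerates $J$.
\end{itemize}
Lemma~\ref{lm:ind} now gives $IR\delta_J\simeq\delta_J$.

The unit $\delta_J\to IR\delta_J$ corresponds under adjunction to the identity of $R\delta_J\ne0$, so it is nonzero. Since $\End(\delta_J)=\cc$, it is an isomorphism. The $\delta_J$ generate $\cD_H^r$, so the unit is an isomorphism on every object. Hence $R$ is fully faithful.

\subsection{The image}

Objects of the form $RF$ satisfy (\ref{eq:excl}) by adjunction and (\ref{eq:kill}). Conversely, suppose that $E\in\cD_M^r$ satisfies (\ref{eq:excl}) in $\cD_M$.

We first show that $S_\sigma$ acts trivially on $H^*(E_\sigma)$ for every $\sigma$. Let $\sigma'$ be obtained from $\sigma$ by replacing each $\circ$ by $-r$. Then $S_{\sigma'}=S_\sigma$, and $(\tau E)_{\sigma'}$ has the same cohomology as $E_\sigma$, compatibly with this group. The torus $T$ acts freely on $C_{\sigma'}$, with quotient the affine space $A_{\sigma'}$. Therefore
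$$\Hom^*_T(\tau E,\ \gamma_{\sigma'_1}\boxtimes\dots\boxtimes\gamma_{\sigma'_k})\simeq H^*(E_\sigma)^*$$
as representations of $S_\sigma$. Condition (\ref{eq:excl}) for the squares $(\gamma_a\boxtimes\gamma_a)\otimes\sgn$ says that no transposition in $S_\sigma$ has the eigenvalue $-1$ on this space. Since $S_\sigma$ is generated by transpositions, it acts trivially. By (E4), $E$ lies in the triangulated subcategory generated by all the $\delta_\sigma$.

We have $\Hom(R\cD_H^r,\cN)=0$ by adjunction. So the objects $E$ which fit into a triangle
$$RF\to E\to E',\qquad F\in\cD_H^r,\quad E'\in\cN,$$
form a triangulated subcategory. By $(*)$ it contains every $\delta_\sigma$, and hence it contains our object $E$. By (\ref{eq:excl}) and the first part of Lemma~\ref{lm:ind}, the map $E\to E'$ is zero. Thus $E'[-1]$ is a direct summand of $RF$. As $\Hom(RF,E'[-1])=0$, we get $E'=0$ and $E\simeq RF$. This proves Theorem~\ref{thm:geo}. \qed

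\section{Reduction to matrix spaces}\label{sec:red}

\subsection{Arc algebras}

Let $J\subset\zz$ be a set with $k$ elements. Going through $J$ from right to left, join each $a\in J$ by a \emph{cup} to the smallest integer $c>a$ which is not in $J$ and has not yet been used. The integers between the ends of a cup are matched with each other, so $c-a$ is odd. Put $d_{JJ'}=1$ if $J'$ consists of one end of each cup of $J$, and $d_{JJ'}=0$ otherwise. Put also
$$\ell(J)=\binom k2+\sum_{a\in J}a.$$

Let $\Lambda$ be $\zz$ or one of the intervals $\Lambda_r$. We write $\Arc(\Lambda)$ for the generalized Khovanov algebra of \cite{BS1} whose weights have $k$ labels $\vee$ on $\Lambda$ and $\wedge$ elsewhere. Its simple modules $L(J)$, standard modules $V(J)$ and indecomposable projectives $P(J)$ are finite-dimensional and indexed by the $k$-element subsets $J\subset\Lambda$. We need the following known results.

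\begin{itemize}
\item[(A1)] (\cite[Theorem 1.1]{BS4}.) Every block of $\Rep GL(m|n)$ of atypicality $k$ is equivalent to the category of finite-dimensional $\Arc(\zz)$-modules. For $B_k$ and $J=\{j_1>\dots>j_k\}$, the modules $L(J)$ and $V(J)$ correspond to the simple module and the Kac module of highest weight $(\lambda_1,\dots,\lambda_k\mid-\lambda_k,\dots,-\lambda_1)$, where $\lambda_s=j_s+s-1$.
\item[(A2)] (\cite[Theorems 5.1 and 5.2]{BS1}.) The module $P(J)$ has a filtration by standard modules, and $(P(J):V(J'))=[V(J'):L(J)]=d_{JJ'}$ for $J,J'\subset\Lambda$. Further, the full subcategory on those $P(J)$ whose cups all lie in $\Lambda_r$ is the same for $\Arc(\Lambda_r)$ as for $\Arc(\zz)$. This last point is immediate from the definition, since the diagrams differ only by vertical lines.
\item[(A3)] (\cite[Theorem 1.1]{BS3} with \cite[\S\S3.2, 3.3, 3.5]{BGS}; see also \cite{Bra,St}.) Let $\Gr_r$ be the Grassmannian of $k$-planes in $V(r)$. The category $\Perv(\Gr_r)$ of Schubert-constructible perverse sheaves is equivalent to the category of finite-dimensional $\Arc(\Lambda_r)$-modules. The modules $L(J)$ and $V(J)$ correspond to the intersection complex and the standard perverse sheaf of the Schubert cell $O_J/H$. Moreover $D^b(\Perv(\Gr_r))\simeq D_U(\Gr_r)$.
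\end{itemize}

The next lemma frees us from choosing the equivalences in (A3) compatibly as $r$ varies.

\begin{lm}\label{lm:compact}
Consider two $\cc$-linear categories with the same countable set of objects and finite-dimensional Hom spaces. Suppose that their full subcategories on each finite set of objects are isomorphic by a functor which is the identity on objects. Then the same is true of the two categories.
\end{lm}

\begin{proof}
Let $\mathcal Y_n$ be the set of such isomorphisms on the first $n$ objects. It is a torsor under a linear algebraic group $\Gamma_n$, the group of automorphisms of the first subcategory that fix the objects. For $n'\ge n$, the image of $\mathcal Y_{n'}$ in $\mathcal Y_n$ is an orbit of the closed subgroup $\operatorname{im}(\Gamma_{n'}\to\Gamma_n)$. These images form a descending chain of nonempty closed sets, so they stabilize. The stable images form an inverse system with surjective maps, and its limit is nonempty.
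\end{proof}

\subsection{The global block}

We shift the perverse t-structure on $X(r)$ so that its heart consists of the complexes $F$ with $F[kr]$ perverse. Since $p$ has relative dimension $k$, the functor $\tau$ is then t-exact, and it takes simple objects to simple objects. We obtain bounded t-structures on $\cD_H$ and $\cD_M$, whose hearts $\cA_H$ and $\cA_M$ are categories of finite length.

The simple objects in the heart of $\cD_H^r$ are the intersection complexes $\IC_J$ of the orbits $O_J$. We have $\tau\IC_J=\IC_J$ if $|J|=k$, and $\tau\IC_J=\IC_{J\cup\{-r\}}$ if $|J|<k$. So the simple objects of $\cA_H$ are indexed by the $k$-element subsets of $\zz$, and from now on $|J|=k$. The orbit $O_J$ is then an affine variety of dimension $kr+\ell(J)$. Hence $\Delta_J:=\delta_J[\ell(J)]$ lies in $\cA_H$.

\begin{prop}\label{prop:global}
There is a t-exact equivalence $\cD_H\simeq D^b(B)$ taking $\IC_J$ to $L(J)$.
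\end{prop}

\begin{proof}
The maps of rank $k$ form an open subset of $X(r)$, which is an $H$-torsor over $\Gr_r$. Restriction to it, suitably shifted, gives a t-exact functor
$$\rho_r:\cD_H^r\to D_U(\Gr_r).$$
Extension by zero is a fully faithful left adjoint $\rho_r^L$. Its image is the subcategory generated by the $\Delta_J$ with $J\subset\Lambda_r$.

Fix $J$, and choose $r$ so that all cups of $J$ lie in $\Lambda_r$. For $s\ge r$, let $P^s$ be the image under $\rho_s^L$ of the projective cover of $\rho_s\IC_J$. By (A2) and (A3), $P^s$ is a successive extension of objects $\Delta_{J'}$ with $J'\subset\Lambda_r$. So it lies in $\cA_H$ and in the image of $\rho_r^L$. For a simple object $S$ in the heart of $\cD_H^s$, adjunction and (A3) give
\begin{equation}\label{eq:proj}
\Hom(P^s,S[i])=\begin{cases}\cc&\text{if }S=\IC_J\text{ and }i=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Taking $S$ in $\cD_H^r$, we see that $\rho_rP^s$ is the projective cover of $\rho_r\IC_J$. Thus $P^s\simeq P^r$, and we denote this object by $P_J$. It satisfies (\ref{eq:proj}) for all simple objects of $\cA_H$.

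It follows that $P_J$ is a projective cover of $\IC_J$ in $\cA_H$, and that it has no nonzero morphisms in $\cD_H$ to positive shifts of objects of $\cA_H$. So $\cA_H$ has enough projectives, and the realization functor $D^b(\cA_H)\to\cD_H$ of \cite[\S3.1]{BBD} is an equivalence.

The full subcategory on finitely many $P_J$ can be computed on a single large Grassmannian. By (A2) and (A3), it is isomorphic to the full subcategory on the corresponding $\Arc(\zz)$-modules $P(J)$. By Lemma~\ref{lm:compact} and (A1), the categories of projectives in $\cA_H$ and $B$ are equivalent, with $P_J$ corresponding to $P(J)$. Hence $\cA_H\simeq B$.
\end{proof}

\subsection{The local block}

For $k=1$, Proposition~\ref{prop:global} identifies the heart of $\cD_{\Gm}$ with $b_1$. The simple object $\cc_{V_a}[a]$ corresponds to $(\Pi\Ber)^{\otimes a}$.

\begin{prop}\label{prop:local}
There is a t-exact equivalence $\cD_M\simeq D^b(b_k)$. It is compatible with external products, and with restriction and induction for subgroups of $S_k$. It identifies condition (\ref{eq:excl}) with the exclusion condition.
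\end{prop}

\begin{proof}
Define $\cD_T$ and $\cA_T$ in the same way as $\cD_M$ and $\cA_M$, using $T$ in place of $M$. The simple objects of $\cA_T$ are the external products of the $\cc_{V_a}[a]$. By the K\"unneth formula, the objects $P_{a_1}\boxtimes\dots\boxtimes P_{a_k}$ are their projective covers and have no nonzero morphisms to positive shifts of objects of $\cA_T$. The Hom spaces between these projectives are the tensor products of those in $b_1$.

The projectives in the principal block of $GL(1|1)^k$ have the same description, because there are no nonzero odd homomorphisms between objects of $b_1$. So the external product identifies both categories with the $k$-th tensor power of $b_1$, and in both cases $S_k$ acts by permuting the factors. Passing to equivariant objects for $S_k$ and its subgroups gives $\cA_M\simeq b_k$, with the stated compatibilities. The projectives induced from $\cA_T$ show, as before, that $D^b(\cA_M)\simeq\cD_M$.

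The perverse sheaf $\delta_a[a]$ is indecomposable, with head $\cc_{V_a}[a]$ and socle $\cc_{V_{a-1}}[a-1]$. For $\gamma_a[a]$ the head and socle are exchanged. So we have the correspondences
$$\Pi^aK_a^-\leftrightarrow\delta_a[a],\qquad\Pi^aK_a^+\leftrightarrow\gamma_{a+1}[a+1].$$
Applying either $\Pi$ or $[1]$ to both factors of an external square multiplies the flip by $-1$. Therefore
$$K_a^-\boxtimes K_a^-\leftrightarrow(\delta_a\boxtimes\delta_a)[2a],\qquad K_a^+\boxtimes K_a^+\leftrightarrow(\gamma_{a+1}\boxtimes\gamma_{a+1})\otimes\sgn\,[2a+2].$$
Thus the squares of even Kac modules are, up to shift, exactly the excluded squares. Since $b_1$ generates $\cD_{\Gm}$, the two conditions agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We transport $R$ and $I$ through Propositions~\ref{prop:global} and~\ref{prop:local}. Theorem~\ref{thm:geo} gives full faithfulness and the description of the image.

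The functor $I$ is a direct image along a smooth map whose fibers $H/M$ have dimension $d=k^2-k$, independently of $r$. By \cite[4.2.4]{BBD}, it takes $\cA_M$ to complexes with cohomology in degrees $0,\dots,2d$. Hence, for $P\in B$ projective,
$$\Hom(RP,E[i])=\Hom(P,IE[i])=0\qquad\text{for all }E\in b_k\text{ and }i>2d.$$
So $RP$ has finite projective dimension, and it is perfect.

Finally, the trivial module of $GL(k|k)$ is $L(J)$ for $J=\{1-k,\dots,0\}$. In this case $\IC_J$ is the constant sheaf on $V_0^k$. It is already $U^k$-equivariant, so averaging does not change it. In $\cA_M$ it corresponds to the trivial module of $N_k$. \qed

\section{Cartan forms and supercharacters}\label{sec:app}

\subsection{The obstruction to an equivalence}

We distinguish $B$ from $b_k$ by the minimum of the Cartan form. The following lemma is a form of the bound of Frankl and Pach \cite{FP} for null designs. We include its proof.

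\begin{lm}\label{lm:fp}
Let $h$ be a nonzero polynomial which has degree at most one in each variable and vanishes to order at least $k$ at $(1,\dots,1)$. Then $h$ has at least $2^k$ monomials.
\end{lm}

\begin{proof}
The case $k=0$ is clear. If $k>0$, then $h$ is not a single monomial, so some variable $t$ occurs in some but not all of its monomials. Write
$$h=th_1+h_0=(t-1)h_1+(h_1+h_0),$$
with $h_0$ and $h_1$ nonzero and independent of $t$. Then $h_1$ vanishes to order at least $k-1$, and $h_1+h_0$ to order at least $k$. By induction, each of $h_0$ and $h_1$ has at least $2^{k-1}$ monomials.
\end{proof}

For a perfect complex $F$, put $\chi(F,F)=\sum_i(-1)^i\dim\Hom(F,F[i])$. This is the value of the Cartan form on the class of $F$.

\begin{lm}\label{lm:min}
If $F\in D^b(B)$ is perfect, then $\chi(F,F)=0$ or $\chi(F,F)\ge2^k$.
\end{lm}

\begin{proof}
Write $[F]=\sum n_J[P(J)]$. By (A2),
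$$\chi(F,F)=\sum_{J'}\Big(\sum_Jn_Jd_{JJ'}\Big)^2.$$
Introduce variables $t_a$, $a\in\zz$, and let $h_J=\prod(t_a-t_c)$, the product over the cups $a<c$ of $J$. Since each $c-a$ is odd, the coefficient of $\prod_{a\in J'}t_a$ in $h_J$ is $(-1)^{\ell(J')-\ell(J)}d_{JJ'}$. So $\chi(F,F)$ is the sum of the squares of the coefficients of
$$h=\sum_J(-1)^{\ell(J)}n_Jh_J.$$
These coefficients are integers. If $h\neq0$, then Lemma~\ref{lm:fp} applies to $h$ and gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
For $k=1$ the functor $R$ is an equivalence. Let $k\ge2$.

The module $P_0\in b_1$ is projective and injective, it has trivial head and socle, and $\dim\End P_0=2$. Let $W=P_0^{\boxtimes k}$, with $S_k$ permuting the factors. Then $W$ is both the projective cover and the injective hull of the trivial module in $b_k$, and
$$\chi(W,W)=\dim\operatorname{Sym}^k(\End P_0)=k+1.$$
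Since $0<k+1<2^k$, Lemma~\ref{lm:min} shows that the two Cartan forms are not isometric.

Suppose there is an equivalence $D^b(b_k)\simeq D^b(B)$, and let $F$ be the image of $W$. It remains to show that $F$ is perfect, for this contradicts Lemma~\ref{lm:min}. For every $E\in D^b(b_k)$, both $\Hom(W,E)$ and $\Hom(E,W)$ have dimension $[H^0(E):\cc]$. Hence for every $L\in B$ we have
$$\dim\Hom(F,L[i])=\dim\Hom(L,F[-i]).$$
As $F$ is bounded, the right hand side vanishes for all large $i$, uniformly in $L$. So $F$ is perfect.
\end{proof}

\subsection{Proof of the character formula}

We now prove Theorem~\ref{thm:char}. We work in the ring of Laurent polynomials in $x$ and $y$, completed by allowing the total degree in $x$ to tend to $-\infty$. Write $\mathfrak c$ for the determinant on the left of (\ref{eq:char}).

By (A2) and (A3), $\Delta_J$ has the same composition factors as the Kac module $V(J)$, whose highest weight vector has parity $\ell(J)$. With $\lambda$ as in (A1), the Weyl character formula and the Cauchy determinant give
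\begin{equation}\label{eq:kac}
\sch\delta_J=s_\lambda(x)\,s_\lambda(y^{-1})\prod_{i,j}(1-y_j/x_i)=\mathfrak c^{-1}\det(x_i^{j_s})\det(y_i^{-j_s}).
\end{equation}

Let $F\in\cD_H^{r_0}$, and let $c_J$ be the Euler characteristic of its stalk on $O_J$. For $r\ge r_0$, the class $[F]-\sum_{J\subset\Lambda_r}c_J[\delta_J]$ vanishes on $\Gr_r$. It is therefore a combination of classes $[\IC_J]$ with $\max J\le r_0$ and $\min J\le-r$. For such $J$ the number $\ell(J)$, which bounds the $x$-degree of $\sch L(J)$, tends to $-\infty$ uniformly as $r$ grows. Thus
\begin{equation}\label{eq:exp}
\sch F=\sum_Jc_J\sch\delta_J.
\end{equation}

On the local side, every $E\in\cD_T$ satisfies
\begin{equation}\label{eq:locexp}
\frac{\sch E}{\prod_i(1-z_i^{-1})}=\sum_{\sigma\in\zz^k}\chi(E_\sigma)\,z^\sigma.
\end{equation}
Indeed, this is clear for external products of the sheaves $\cc_{V_a}$, which have supercharacter $z^a$, and these products generate $\cD_T$.

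Apply (\ref{eq:locexp}) to $E=RF$, substitute $z_i=x_i/y_{w(i)}$, and take the alternating sum over $w$. The right hand side of (\ref{eq:char}) becomes
$$\sum_\sigma\chi((RF)_\sigma)\,x^\sigma\det(y_j^{-\sigma_i}).$$
The terms with $\sigma$ repeated vanish. If $\sigma$ enumerates $J$, then $\chi((RF)_\sigma)=c_J$ by Lemma~\ref{lm:stalk}. So the sum equals $\sum_Jc_J\det(x_i^{j_s})\det(y_i^{-j_s})$, which is $\mathfrak c\cdot\sch F$ by (\ref{eq:kac}) and (\ref{eq:exp}). This proves (\ref{eq:char}), which we may now read as an identity of rational functions.

Multiply (\ref{eq:char}) by $\prod_i(1-y_i/x_i)$ and put $y=x$. Only the identity permutation survives on either side, and we get $\sdim F=f(1,\dots,1)=\sdim RF$.

For the last assertion, let $\beta$ denote restriction of sheaves to $V^{k-1}\times\{0\}\subset V^k$. It maps each of our two categories for $k$ to the corresponding one for $k-1$. It commutes with $\tau$ by base change. It commutes with $R$ because the subspace is stable under $U^k$.

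On the local side, $\beta$ restricts to $M_{k-1}\times\Gm$ and takes the stalk at zero in the last factor. The stalk of $\cc_{V_a}[a]$ at zero has Euler characteristic $(-1)^a=\sdim(\Pi\Ber)^{\otimes a}$. So $\beta$ induces $ds$ on $K_0(b_k)$.

Now multiply (\ref{eq:char}) by $1-y_k/x_k$ and put $y_k=x_k$. We obtain the same identity for $k-1$, with $ds(\sch F)$ in place of $\sch F$ and with
$$f(z_1,\dots,z_{k-1},1)=\sch\beta RF=\sch R\beta F$$
in place of $f$. Comparing with (\ref{eq:char}) for $\beta F$ gives $ds(\sch F)=\sch\beta F$. Classes in $K_0(B_{k-1})$ are determined by their supercharacters, so $\beta$ induces $ds$ on $K_0(B_k)$ as well. Hence $R\circ ds=ds\circ R$. \qed

\end{document}
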